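\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Tor}{T^{\mathrm{or}}}
\newcommand{\Tmrca}{T^{\mathrm{mrca}}}
\newcommand{\Nanc}{N^{\mathrm{anc}}}
\newcommand{\Next}{N^{\mathrm{ext}}}
\newcommand{\prob}{\mathrm{P}}
\newcommand{\Ex}{\mathrm{E}}
\newcommand{\cd}{\stackrel{d}{\to}}
\newcommand{\cp}{\stackrel{p}{\to}}

\begin{document}
\title{\bf A Cyclic Construction of the Critical Branching Model for Biodiversity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aldous and Popovic modeled a clade by a critical branching process with a
uniformly distributed time of origin, conditioned to have $n$ extant species.
We show that the complete tree, extinct species included, is obtained by placing
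$n$ independent excursions of a reflected random walk on a circle and cutting at
the highest peak. The proof compares two densities. Since the construction
involves no conditioning, their results on divergence times, numbers of species,
ancestors and local structure all follow from elementary facts about
independent variables. In particular the ergodic theorem replaces their
large deviation argument for the local limit of the complete tree.
\end{abstract}

\section{Introduction}
\subsection{The basic idea}
In the model of Aldous and Popovic \cite{AP}, species die and speciate at rate
$1$, the time of origin has Lebesgue measure as its prior, and one conditions on
$n$ species being alive today. The work in analyzing it comes from the
conditioning. Their method is to fix the origin, study a conditioned walk, and
integrate over the origin afterwards.

It is simpler never to fix the origin. The likelihood of a complete tree is
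$e^{-2L}$, where $L$ is the sum of the lifetimes, and under the uniform prior the
founder's birth time enters exactly as every other birth time does. So the list of
species can be closed into a circle and reopened at an extant species. Read from
there, it is an unconditioned Markov chain.

\subsection{Earlier proofs}
Result numbers from \cite{AP} refer to the arXiv version of October 2004.

\paragraph{The lineage tree.}
The independence of divergence times is due to Popovic \cite{Po}, who used the
coding of trees by walks \cite{LG,NP}. See Lambert \cite{La} and Gernhard
\cite{Ge} for extensions. Ignatieva, Hein and Jenkins \cite{IHJ} describe the
lineages as a pure death process, and Achaz, Delaporte and Lambert \cite{ADL}
obtain the global limit by deleting the top point of a Poisson process. For the
lineage tree alone these arguments are already short, but that tree does not
record extinct species.

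\paragraph{The complete tree.}
Here \cite{AP} uses four separate arguments: a calculation with jump times for
time reversal, a path decomposition for the population at the most recent common
ancestor, a second decomposition for the number of ancestors, and large
deviations for the local limit. The last needs a further conditioning on total
size, a lower bound on the probability of that event, and a subdivision of the
contour. It is given in outline, the version for an extant species is stated
without proof, and we know of no later proof of either. Burden and Griffiths
\cite{BG} treat the population at the common ancestor in the diffusion limit.

\paragraph{The closest ideas.}
Cutting a path at its extreme point is Vervaat's transformation \cite{Ve}. Lambert
and Trapman \cite{LT} applied it to a string of excursions of a reflected L\'evy
process, to describe a splitting tree stopped when a random clock rings. D\'avila
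Felipe and Lambert \cite{DL} proved a time reversal duality for forests with a fixed
horizon. They deduced that, given the lineage tree, the reversed population size is a
sum of independent conditioned birth-and-death processes. A Brownian analogue of the
duality is in \cite{AD}. Theorem \ref{main} and Lemma \ref{block} are elementary
relatives of these results. What we add is that under the uniform prior the cyclic
shift gives exactly the model of \cite{AP}, and that this one fact replaces all four
arguments above.

\subsection{Outline of results}
The paper \cite{AP} does not single out one theorem, so we take its main result to
be the whole list in its Section 1.3. We prove every item from Theorem \ref{main}.
\begin{itemize}
\item The exact law of the lineage tree and its global and local limits
(Corollaries \ref{exact}--\ref{local}; their results 1--4, 6, 7).
\item Time reversal, the maximum population and the number of extinct species
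(Corollary \ref{reverse}; their 8--10).
\item The joint limit of the time of origin, the time of the most recent common
ancestor, and the population at that time (Corollary \ref{triple}; their 5, 13, 14).
\item The $n\log n$ law for extinct ancestors (Corollary \ref{anc}; their 17).
\item The two local limits of the complete tree (Propositions \ref{extant} and
\ref{typical}; their 19 and 18).
\end{itemize}
The only outside results used are the classical formula (\ref{feller}) and textbook
probability.

\section{Model, notation and construction}
\subsection{The model}
In the critical branching process (CBP) each species has an Exponential$(1)$
lifetime, during which it produces daughters at rate $1$, independently of other
species. Let $Z(s)$ be the population at time $s$ after a single founder is born.
Then $\Ex Z(s)=1$, and (\cite{Fe}, Chapter XVII)
\begin{equation}\label{feller}
\prob(Z(s)=0)=F(s):=\frac{s}{1+s},\qquad
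\prob(Z(s)=k)=p_k(s):=\frac{s^{k-1}}{(1+s)^{k+1}},\quad k\ge1 .
\end{equation}
Put $f(s)=F'(s)=(1+s)^{-2}$. The maximum of $k$ independent variables with
distribution function $F$ has density $(F^k)'=kp_k$.

Times in a clade are measured backwards from the present. Let $\T^t$ be the CBP
founded at time $t$ and stopped at time $0$, and let $\T_{t,n}$ be $\T^t$ conditioned
on having $n$ extant species. The model $\T_n$ is defined by normalizing the measure
\begin{equation}\label{model}
\int_0^\infty \prob(\T^t\in\cdot\,,\ n\text{ species are extant})\,dt .
\end{equation}
Write $\Tor_n$ for its time of origin and, when $n\ge2$, $\Tmrca_n$ for the time at
which the lineages of all its extant species meet.

\subsection{The code of a clade}
List the species depth-first: the founder, followed by the subclades of its
daughters from youngest to oldest, each listed in the same way. Let $b_j$ be the
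birth time of the $j$th species and $d_j<b_j$ its death time, with $d_j=0$ if it is
extant. Call $(b_1,d_1,\dots,b_m,d_m)$ the \emph{code}, and put
$L=\sum_j(b_j-d_j)$. We also code \emph{unstopped} clades, which run to extinction
and may involve negative times. Ties between birth times form a null set and are
ignored.

Densities are taken, for each $m$, with respect to Lebesgue measure in each free
coordinate. In the stopped case each $d_j$ ranges over $[0,\infty)$ and its
reference measure has an additional unit atom at $0$.

\begin{lem}\label{code}
{\bf (a)} The codes are exactly the sequences satisfying
\[ b_1>d_1<b_2>d_2<\dots<b_m>d_m,\qquad b_1=\max_j b_j .\]
The parent of $j>1$ is the last $i<j$ with $b_i>b_j$. The descendants of $i$ are
the species after $i$ that precede the next larger birth time.\\
{\bf (b)} Given $b_1$, the code of the CBP, stopped or unstopped, has density
$e^{-2L}$.
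\end{lem}
\begin{proof}
(a) The species listed between $j$ and its parent belong to subclades of younger
sisters of $j$, so they were born after $j$. This gives the parent rule. It also
gives $d_{j-1}<b_j$, because $j-1$ is either the parent or one of those species.

Conversely, given such a sequence, define the parent $i$ of $j$ by the rule. Then
$d_i<b_{i+1}\le b_j<b_i$, so $j$ is born while $i$ is alive. Induction on $j$ shows
that $j>i$ descends from $i$ exactly when $b_{i+1},\dots,b_j<b_i$. The daughters of
$i$ appear in increasing order of $b$. Thus the given order is the depth-first order.

(b) A species living for time $\ell$ contributes a factor $e^{-\ell}$ for its
lifetime: this is a density if it dies, and a tail probability if it is extant. It
contributes another $e^{-\ell}$ for having daughters at the prescribed times and no
others.
\end{proof}

Iterating the parent rule shows that
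\begin{equation}\label{lineage}
\text{at time $u\in[d_j,b_1)$, the lineage of $j$ is in the last $i\le j$ with $b_i>u$.}
\end{equation}
In particular the lineages of extant species $i<j$ diverge at time
$\max(b_{i+1},\dots,b_j)$.

\subsection{The construction}
Take independent Exponential$(1)$ variables $X_j,Y_j$, $j\in\mathbf Z$. Define the
\emph{reflected walk} by Lindley's queueing recursion \cite{Li}:
\[ D_0=0,\qquad B_j=D_{j-1}+X_j,\qquad D_j=\max(B_j-Y_j,0),\qquad j\ge1. \]
Let $0=M_0<M_1<\cdots$ be the indices at which $D_j=0$. They are finite because the
partial sums of $X_j-Y_j$ oscillate. The $i$th \emph{block} consists of the pairs
$(B_j,D_j)$ with $M_{i-1}<j\le M_i$, and its \emph{height} $H_i$ is its largest
$B_j$. The blocks are i.i.d.

\begin{thm}\label{main}
Place the pairs $(B_j,D_j)$, $1\le j\le M_n$, on a circle, and read them starting
from the largest $B_j$. The result is distributed as the code of $\T_n$. Given this
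code, the pair with index $M_n$ is a uniformly chosen extant species.
\end{thm}
\begin{proof}
Consider the sequences $(b_1,d_1,\dots,b_m,d_m)$ of nonnegative numbers with exactly
$n$ of the $d_j$ equal to zero and with $b_j>\max(d_{j-1},d_j)$ for all $j$, where
$d_0:=d_m$. Let $\mu$ be the measure on them with density $e^{-2L}$. It is invariant
under cyclic shifts of the pairs.

The restriction of $\mu$ to $\{b_1\text{ is largest}\}$ is the measure
(\ref{model}), by Lemma \ref{code}; the prior $dt$ supplies the factor $db_1$. The
restriction of $\mu$ to $\{d_m=0\}$ is the law of the first $n$ blocks, whose
density is
\[ \prod_{j=1}^m e^{-(b_j-d_{j-1})}\,e^{-(b_j-d_j)}=e^{-2L}. \]
Take a sequence of the second kind, mark its last pair, and shift the largest $b_j$
to the front. This is a bijection onto sequences of the first kind with one extant
species marked. By invariance, it sends the law of the blocks to (\ref{model}) times
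counting measure on the possible marks. Every code has exactly $n$ possible marks,
which proves both assertions.
\end{proof}

From now on $\T_n$ is constructed in this way. Figure 1 gives an example.

\begin{center}
\setlength{\unitlength}{0.22in}
\begin{picture}(19,9)(0,-1)
\put(0,0){\line(1,0){10}}
\put(0,0){\line(1,2){1}}\put(1,2){\line(1,-2){1}}
\put(2,0){\line(1,3){1}}\put(3,3){\line(1,-2){1}}
\put(4,1){\line(1,6){1}}\put(5,7){\line(1,-3){1}}
\put(6,4){\line(1,1){1}}\put(7,5){\line(1,-5){1}}
\put(8,0){\line(1,6){1}}\put(9,6){\line(1,-6){1}}
\put(0.6,2.2){$H_1$}\put(4.6,7.2){$H_2$}\put(8.6,6.2){$H_3$}
\put(13,0){\line(1,0){6}}
\put(14,4){\line(0,1){3}}\put(15,0){\line(0,1){5}}
\put(16,0){\line(0,1){6}}\put(17,0){\line(0,1){2}}
\put(18,1){\line(0,1){2}}
\multiput(14,5)(0.25,0){4}{\line(1,0){0.12}}
\multiput(14,6)(0.25,0){8}{\line(1,0){0.12}}
\multiput(16,2)(0.25,0){4}{\line(1,0){0.12}}
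\multiput(16,3)(0.25,0){8}{\line(1,0){0.12}}
\end{picture}
\end{center}
{\bf Figure 1.} {\small Three blocks, and the resulting clade with code
$(7,4),(5,0),(6,0),(2,0),(3,1)$. The present is at the bottom.}

\medskip
Let $Z_i(s)$ be the number of pairs in block $i$ with $D_j\le s<B_j$.

\begin{lem}\label{block}
The law of a block $(0,B_1,D_1,\dots,B_m,0)$ is unchanged by reading it backwards.
The process $Z_i$ is distributed as $Z$. Its extinction time $H_i$ therefore has
distribution function $F$.
\end{lem}
\begin{proof}
The density $e^{-2L}$ of a block is unchanged by reversal. The map
$(b_j,d_j)=(-D_{j-1},-B_j)$ is a bijection from blocks to codes of unstopped clades
with $b_1=0$, and it preserves $L$. By Lemma \ref{code}(b), the intervals
$[D_{j-1},B_j)$ are thus the lives of the species of a CBP, in time since its origin.
The number containing $s$ is $\#\{j:D_{j-1}\le s\}-\#\{j:B_j\le s\}$, which equals
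$Z_1(s)$ because $D_0=D_m$.
\end{proof}

\section{The lineage tree}
\subsection{Exact distribution}
Let $h_1,\dots,h_{n-1}$ be the divergence times of consecutive extant species. By
(\ref{lineage}) they determine the lineage tree. Let $K$ be the index of the highest
of the $n$ blocks.

\begin{cor}\label{exact}
In $\T_n$ we have $\Tor_n=H_K$ and $h_i=H_{K+i}$, with indices modulo $n$. So
$\Tor_n$ and $\Tmrca_n$ are the largest and second largest of $H_1,\dots,H_n$. In
$\T_{t,n}$, for every $t>0$, the $h_i$ are i.i.d.\ with density $f_t=f/F(t)$ on
$(0,t)$.
\end{cor}
\begin{proof}
The extant species are the last pairs of blocks $K,K+1,\dots,K+n-1$, so
(\ref{lineage}) gives $h_i=H_{K+i}$. Given $K$ and $H_K=t$, the other heights are
i.i.d.\ with density $f_t$. Hence, for a Borel set $A$ and almost every $t$,
\[ \prob\big(\T^t\text{ has $n$ extant species and }(h_i)\in A\big)
 =p_n(t)\int_A\prod_{i=1}^{n-1} f_t(s_i)\,ds_i .\]
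Both sides are continuous in $t$, the left because with probability
$e^{-2\varepsilon}$ nothing happens in the first $\varepsilon$ units of time. So they
agree for every $t$.
\end{proof}

In \cite{AP} the two branches at each divergence are drawn in random order. This
gives the same law. Indeed all $(n-1)!$ orderings of the values $h_i$ are equally
likely, and exchanging the branches at the $k$th highest divergence permutes these
orderings.

\subsection{Global and local limits}
Let $\pi_t$ be the Poisson process on $[0,1]\times(0,t)$ with intensity
$dl\,s^{-2}ds$, and let $\Pi_n$ consist of the points $((i+\frac12)/n,\,h_i/n)$,
$1\le i<n$. Convergence of these point processes is vague convergence on
$[0,1]\times(0,\infty)$.

\begin{cor}\label{global}
If $t_n/n\to t\in(0,\infty)$, then $\Pi_n\cd\pi_t$ in $\T_{t_n,n}$. In $\T_n$ we have
$(\Tor_n/n,\Pi_n)\cd(\Tor,\pi)$, where $1/\Tor$ is Exponential$(1)$ and, given
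$\Tor=t$, the process $\pi$ is distributed as $\pi_t$.
\end{cor}
\begin{proof}
In $\T_{t_n,n}$ the points are independent, and for $0<s<t$
\[ n\,\prob(h_i>ns)=n\,\frac{F(t_n)-F(ns)}{F(t_n)}\to\frac1s-\frac1t .\]
The Poisson limit theorem gives the first claim. Also
$\prob(\Tor_n\le nt)=F(nt)^n\to e^{-1/t}$. As the first claim holds along every
sequence $t_n/n\to t$, conditioning on $\Tor_n$ gives the second.
\end{proof}

\begin{cor}\label{local}
Let $U_n$ be independent and uniform on $\{1,\dots,n\}$, and set $h_j=0$ unless
$1\le j<n$. In $\T_{t_n,n}$ with $t_n\to\infty$, and also in $\T_n$, the sequence
$(h_{U_n+i})_{i\in\mathbf Z}$ converges in distribution to an i.i.d.\ sequence
$(\eta_i)$ with density $f$.
\end{cor}
\begin{proof}
We have $f_t\to f$ as $t\to\infty$, and each of $U_n$, $n-U_n$ and $\Tor_n$ tends to
infinity in probability.
\end{proof}

In the limit tree, the lineages at time $s$ are the runs of species between
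successive $\eta_i>s$. So they have density $1-F(s)=(1+s)^{-1}$ and independent
Geometric$((1+s)^{-1})$ sizes. Going back in time, a lineage merges with each of its
two neighbors at rate $f/(1-F)=(1+s)^{-1}$. Going forward, a lineage of size $k$
splits at each of its $k-1$ internal gaps at rate $f/F=(s(1+s))^{-1}$. These are the
formulas of \cite[Corollary 7]{AP}.

\section{Counting species}
\subsection{Time reversal}
Let $N_n(s)=\#\{j:d_j\le s<b_j\}$ be the population of $\T_n$ at time $s$, and let
$\Next_n$ be the number of extinct species. A cyclic shift does not affect this count,
so
\begin{equation}\label{sum}
N_n(s)=Z_1(s)+\dots+Z_n(s).
\end{equation}

\begin{cor}\label{reverse}
The process $(N_n(s),s\ge0)$ is the Markov chain started at $n$ that jumps from $k$
to each of $k\pm1$ at rate $k$. For integers $c\ge n$,
$\prob(\max_sN_n(s)\ge c)=n/c$. Also $\Next_n=(J_n-n)/2$, where $J_n$ is the time
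taken by a simple symmetric random walk to go from $n$ to $0$. Hence
$n^{-2}\Next_n\cd\tau/2$, where $\tau$ is the time taken by standard Brownian motion
to go from $1$ to $0$.
\end{cor}
\begin{proof}
The first claim is (\ref{sum}) with Lemma \ref{block}. The jump chain is a simple
random walk whose upward steps are the extinctions. The rest is gambler's ruin and
Donsker's theorem.
\end{proof}

\subsection{The most recent common ancestor}
\begin{cor}\label{triple}
For $n\ge2$, the triple $(\Tor_n,\Tmrca_n,N_n(\Tmrca_n))$ has density
\begin{equation}\label{joint}
n\cdot(n-1)p_{n-1}(s)\cdot p_k(s)\cdot kp_k(t-s),\qquad 0<s<t,\ k\ge1,
\end{equation}
at $(t,s,k)$. Divided by $n$, it converges in distribution to a triple
$(\Tor,\Tmrca,N^{\mathrm{mrca}})$ with density
\begin{equation}\label{limit}
\frac{r}{s^4(t-s)^2}\exp\Big(-\frac1s-\frac rs-\frac r{t-s}\Big),
\qquad 0<s<t,\ r>0 .
\end{equation}
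The pair $(\Tor,\Tmrca)$ has density $t^{-2}s^{-2}e^{-1/s}$, and $N^{\mathrm{mrca}}$
has density $2(1+r)^{-3}$.
\end{cor}
\begin{proof}
Read (\ref{joint}) from left to right. There are $n$ choices for $K$. The largest of
the other $n-1$ heights is $s$. At that time only $Z_K$ is nonzero, and it equals $k$.
Finally, by the Markov property, these $k$ independent families take a further time
$t-s$ to die out.

If $k/n\to r$ then $n^2p_k(ns)\to s^{-2}e^{-r/s}$. So $n^3$ times (\ref{joint}),
evaluated at $(nt,ns,\lceil nr\rceil)$, tends to (\ref{limit}). Integrating
(\ref{limit}) over $t$ gives $s^{-4}e^{-(1+r)/s}$, and then over $s$ gives
$2(1+r)^{-3}$. The total mass is therefore $1$, and Scheff\'e's lemma applies.
Integrating over $r$ instead gives the density of the pair.
\end{proof}

It follows that $1/\Tor$ and $1/\Tmrca-1/\Tor$ are independent Exponential$(1)$
variables, and that $\Tmrca$ has density $s^{-3}e^{-1/s}$. As a function of $k$,
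(\ref{joint}) is proportional to $k\theta^{k-1}$ with $\theta=F(s)F(t-s)$. So if the
species born at $\Tmrca_n$ is also counted, the population then is conditionally a sum
of two independent Geometric$(1-\theta)$ variables, as in \cite[Lemma 13]{AP}.

\subsection{Ancestors of extant species}
For $h<\Tor_n$, the number of species at time $h$ that carry the lineage of an extant
species is $\#\{i\le n:H_i>h\}$. By (\ref{sum}) and the strong law, their proportion
among the species then alive tends to $1/(1+h)$, which is \cite[Corollary 15]{AP}.

Now let $\Nanc_n$ count the extinct species with an extant descendant, and put
\[ \Lambda(h)=\int_0^hF(x)\,dx=h-\log(1+h). \]

\begin{cor}\label{anc}
Given $H_1,\dots,H_n$, the variable $\Nanc_n$ is Poisson with mean
$\sum_{i\le n}\Lambda(H_i)$. Moreover $\Nanc_n/(n\log n)\cp1$.
\end{cor}
\begin{proof}
The first extant species on the circle after an extinct species $j$ is the last pair
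of its block. By Lemma \ref{code}(a), $j$ has an extant descendant exactly when $B_j$
exceeds all later peaks of that block. So $\Nanc_n=\sum_iR_i$, where $R_i+1$ is the
number of record peaks in block $i$ read backwards. By Lemma \ref{block} we may read
it forwards instead.

The first record is Exponential$(1)$. After a record at level $x$, view the walk
upside down from $x$. It performs a fresh block, and it gets back above $x$ before
touching $0$ exactly when that block has height less than $x$. So there is another
record with probability $F(x)$, and by lack of memory it exceeds $x$ by an
Exponential$(1)$ amount. The density for the records to be $x_1<\dots<x_r<h$ is
therefore $e^{-h}F(x_1)\cdots F(x_r)(1-F(h))$. Integrating out the $x$'s,
\[ \prob(R_i=r,\ H_i\in dh)=\frac{e^{-h}}{1+h}\,\frac{\Lambda(h)^r}{r!}\,dh
 =e^{-\Lambda(h)}\frac{\Lambda(h)^r}{r!}\,f(h)\,dh .\]
This proves the first claim.

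Put $y=n\log n$. Then
\[ \prob\big(\max_{i\le n}H_i>y\big)\le n/y\to0,\qquad
\Ex(H_1\wedge y)=\log(1+y)\sim\log n,\qquad \Ex(H_1\wedge y)^2\le2y. \]
Since $ny=o(y^2)$, Chebyshev's inequality gives $y^{-1}\sum_iH_i\cp1$. Also
$\Ex\sum_i\log(1+H_i)=n=o(y)$. Thus the conditional Poisson mean, divided by $y$,
tends to $1$ in probability, and hence so does $\Nanc_n/y$.
\end{proof}

\section{Local structure of the complete tree}
\subsection{Windows and the limit trees}
Take a species $i$ and a time $u\in[d_i,b_1)$. Let $a$ be the last index $\le i$ with
$b_a>u$. Let $c$ be the first index $>i$ with $b_c>u$; if there is none, take
$c=m+1$, which on the circle is the founder. The \emph{window of $i$ at level $u$} is
\[ (u,d_a,b_{a+1},d_{a+1},\dots,b_{c-1},d_{c-1}),\qquad\text{with $i$ marked.} \]
By Lemma \ref{code}(a) and (\ref{lineage}), this is the code of the whole subtree
growing from the point at time $u$ on the lineage of $i$. It can be read from the
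circle by moving in both directions from $i$ until a peak exceeds $u$. For
$u\ge b_1$ give the window a cemetery value.

Fix $\sigma>0$. Let $W(i)$ be the window at level $b_i+\sigma$, with $b_i$ subtracted
from all times. For extant $i$, let $V(i)$ be the window at level $\sigma$. The local
subtrees of \cite{AP} retain the species whose birth, and whose divergence from the
lineage of $i$, are within $\sigma$ of the reference time ($b_i$ or the present).
They are measurable functions of $W(i)$ and $V(i)$, so it suffices to treat windows.

There are two limit trees. In the first, a marked species is born at time $0$ and
founds a CBP. It has an infinite line of ancestors. At the birth of the next species
in the line, each ancestor has an Exponential$(1)$ age and an Exponential$(1)$
remaining life. Each ancestor also has other daughters at rate $1$ throughout its
life, each founding a CBP. All these ingredients are independent. In the second tree,
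the marked species instead has an Exponential$(1)$ age at time $0$, and has had
daughters at rate $1$, each founding a CBP. Its ancestors are as before, and
everything is stopped at time $0$. Write $W$ and $V$, respectively, for the subtrees
growing from time $\sigma$ on the marked lineage. Both are almost surely finite.

The \emph{free walk} is the two-sided sequence $(\widehat B_j,\widehat D_j)$ with
$\widehat B_0=0$, rises $\widehat B_j-\widehat D_{j-1}=X_j$ and falls
$\widehat B_j-\widehat D_j=Y_j$. The \emph{two-sided reflected walk} consists of
independent copies of the reflected walk, run to the right and to the left from
$D_0=0$. Both have arbitrarily high peaks in each direction, so their windows are
finite.

\begin{lem}\label{identify}
The window of index $0$ at level $\sigma$ is distributed as $W$ for the free walk,
and as $V$ for the two-sided reflected walk.
\end{lem}
\begin{proof}
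In the first case, both objects range over unstopped codes with $b_1=\sigma$ and a
marked species $i$ with $b_i=0$. In the second, both range over stopped codes with
$b_1=\sigma$ and a marked species $i$ with $d_i=0$. We check that the remaining
coordinates always have density $e^{-2L}$.

For the walks, work outwards from index $0$. Each rise or fall of length $x$
contributes $e^{-x}$, as a density, or as a tail probability when it is cut off at
$\sigma$ or at the floor. The path goes from $\sigma$ to $\sigma$, so these lengths
total $2L$.

For the trees, suppose an ancestor spends time $x$ in the window before the birth of
the next species in the line, and time $y$ after it. Its age contributes $e^{-x}$ (a
tail probability for the oldest), its remaining life $e^{-y}$, and its other daughters
$e^{-(x+y)}$. The product is $e^{-2(x+y)}$. The marked extant species contributes in
the same way with $y=0$. Every other species contributes as in Lemma \ref{code}(b).
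\end{proof}

\subsection{A random extant species}
\begin{prop}\label{extant}
If $I_n$ is a uniformly chosen extant species of $\T_n$, the total variation distance
between the laws of $V(I_n)$ and $V$ is at most $2F(\sigma)^{\lfloor n/2\rfloor}$.
\end{prop}
\begin{proof}
By Theorem \ref{main} we may take $I_n$ to be the pair with index $M_n$. Put
$q=\lfloor n/2\rfloor$. Moving right from $D_{M_n}=0$ on the circle we meet blocks
$1,\dots,q$. Moving left we meet blocks $n,\dots,n-q+1$, reversed. By Lemma
\ref{block} these can be taken as the first $q$ blocks on each side of a two-sided
reflected walk. The two windows then coincide if each side has a block higher than
$\sigma$ among these $q$. Now apply Lemma \ref{identify}.
\end{proof}

\subsection{A random species from the whole clade}
\begin{prop}\label{typical}
For every measurable set $A$, the proportion of species $j$ of $\T_n$ with
$W(j)\in A$ tends almost surely to $\prob(W\in A)$. Consequently, for a uniformly
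chosen species $I_n$, we have $\prob(W(I_n)\in A)\to\prob(W\in A)$.
\end{prop}
\begin{proof}
Label the species by their indices $1,\dots,M_n$ in the walk. Let $G_j$ be the window
of $j$ in the free walk at level $\widehat B_j+\sigma$, with $\widehat B_j$
subtracted, and let $\rho_j=\max(j-a,c-j)<\infty$ be its radius. The pair
$(G_j,\rho_j)$ is a fixed function of the i.i.d.\ sequence $(X_{j+k},Y_{j+k})_k$. So
these pairs form a stationary ergodic sequence, and $G_0$ is distributed as $W$ by
Lemma \ref{identify}.

Fix an integer $w$. If $j$ is more than $w$ away from each of $M_0,\dots,M_n$, then on
the indices $j-w,\dots,j+w$ the reflected walk avoids $0$ and differs from the free
walk by a constant. If also $\rho_j\le w$, then $W(j)=G_j$. Therefore
\[ \frac{\#\{j\le M_n:W(j)\ne G_j\}}{M_n}\le
 \frac{\#\{j\le M_n:\rho_j>w\}}{M_n}+\frac{(2w+1)(n+1)}{M_n}. \]
By the proof of Lemma \ref{block}, $M_1$ is the total size of a CBP. Each generation
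has mean $1$, so $\Ex M_1=\infty$, and the strong law gives $n/M_n\to0$ almost surely.

The ergodic theorem holds almost surely along all integers, and hence along the random
sequence $M_n\to\infty$. So the right side tends to $\prob(\rho_0>w)$, which is
arbitrarily small for large $w$. For the same reason the proportion of $j\le M_n$ with
$G_j\in A$ tends to $\prob(W\in A)$. This proves the first claim, and bounded
convergence gives the second.
\end{proof}

\section{Final remarks}

{\bf 1.} The uniform prior is what makes the measure $\mu$ invariant under shifts.
Another prior density would weight the same construction by its value at
$\max_iH_i$, and the blocks would in general no longer be independent.

\medskip\noindent
{\bf 2.} Corollary \ref{anc} corrects an auxiliary formula. Lemma 16 of \cite{AP} has
Poisson means $t$ and $h_i$ where we have $\Lambda(t)$ and $\Lambda(h_i)$. To see that
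a correction is needed, take $n=1$ and $t$ small. An extinct ancestor requires both a
birth and a death, which has probability $O(t^2)$, in agreement with
$\Lambda(t)\sim t^2/2$. The $n\log n$ law is unaffected. Also, in the display of their
Corollary 10, the limit $\tau/2$ belongs to the rescaled number of extinct species
rather than to the rescaled hitting time.

\medskip\noindent
{\bf 3.} Propositions \ref{extant} and \ref{typical} give somewhat more than
convergence in distribution. The first has an exponential rate in total variation. The
second describes the empirical distribution of windows within a single tree, in the
spirit of the fringe distributions of Aldous \cite{Al}.

\end{document}
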